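\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Sym{{\rm Sym}}
\def\Alt{{\rm Alt}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\AGL{{\rm AGL}}
\def\PG{{\rm PG}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bM}{\overline{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

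\begin{document}
\title[$2$-arc-transitive graphs]{On $2$-arc-transitive graphs of almost all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $2$-arc-transitive graphs of order $n$, of every valency, for all $n$ outside a set with $x^{1/2+o(1)}$ members up to $x$. Apart from cycles, complete graphs, and complete bipartite graphs with or without a perfect matching removed, just one family occurs. The exponent $1/2$ is best possible. In particular, for almost all $n$, the obvious examples are the only ones. We obtain a similar classification of locally quasiprimitive graphs, and we list the $2$-arc-transitive graphs of order $kp$ for every $k$ and all large primes $p$. Earlier general results on the orders of these graphs require the valency to be fixed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and graphs are finite, simple and connected. A graph is \emph{$2$-arc-transitive} if its automorphism group is transitive both on vertices and on ordered paths of length two. The obvious examples of order $n$ are the cycle, the complete graph and, for even $n$, the graph $K_{n/2,n/2}$ with or without a perfect matching removed. We call these graphs \emph{standard}.

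Many papers classify symmetric graphs whose order has a prescribed form, an early example being the treatment of order $2p$ by Cheng and Oxley~\cite{ChengOxley}. The general results in this direction concern a fixed valency. Building on work of Conder, Li and Poto\v{c}nik~\cite{CLP} on the orders $kp$ and $kp^2$, Morgan, Swartz and Verret established the following.

\begin{theorem*}[{\cite[Theorem 1.1]{MSV}}]
For suitable functions $c$ and $g$, a $2$-arc-transitive graph of order $kp^j$, with $p$ prime, and of valency $d>g(j)$ satisfies $p\leq kc(d)$.
\end{theorem*}

More recently, Conder, Verret and Young~\cite{CVY} showed that, for each $d\geq3$, the orders of the $2$-arc-transitive graphs of valency $d$ have density zero. Neither result determines the $2$-arc-transitive graphs of a given order $n$, whose valency can be as large as $n-1$. We determine them for all but very few $n$.

Two known families are needed. Let $q$ be a prime power, let $m$ divide $q-1$ and let $S$ be the subgroup of index $m$ in $\FF_q^\times$. For $r\geq2$, the graph $\cB(r,q,m)$ has as vertices the classes $eS$ of non-zero vectors of $\FF_q^r$ and the classes $fS$ of non-zero linear forms, with $eS$ adjacent to $fS$ when $f(e)\in S$. It has order $2m(q^r-1)/(q-1)$ and valency $q^{r-1}$; see~\cite{DMM,Jin}. If $-1\in S$, then the Mathon graph $\cM(q,m)$ has as vertices the classes $eS$ of non-zero vectors of $\FF_q^2$, with $eS$ adjacent to $e'S$ when $\det(e,e')\in S$. It has order $m(q+1)$ and valency $q$; see~\cite[Section~12.5]{BCN}. Both $\cB(2,q,1)$ and $\cM(q,1)$ are standard. Our main result is:

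\begin{theorem}\label{main}
There is a set $\cE$ of positive integers with $|\cE\cap[1,x]|\leq x^{1/2+o(1)}$ such that, for $n\notin\cE$, the $2$-arc-transitive graphs of order $n$ are precisely
\begin{enumerate}
\item the standard graphs of order $n$, and
\item the graphs $\cB(2,q,m)$ with $q$ prime, $m\geq2$, $m\mid q-1$ and $2m(q+1)=n$.
\end{enumerate}
The exponent $1/2$ cannot be replaced by a smaller one.
\end{theorem}

\begin{corollary}\label{cor}
The number of $n\leq x$ for which there is a non-standard $2$-arc-transitive graph of order $n$ is asymptotic to $\kappa x/\log x$, where
$$\kappa=\frac12\sum_{m\geq2}\frac1{m\varphi(m)}=0.6019\ldots.$$
\end{corollary}

Thus there are exactly two $2$-arc-transitive graphs of order $n$ for almost all odd $n$, and exactly four for almost all even $n$. This is an analogue of the theorem of Cameron, Neumann and Teague~\cite{CNT} that, for almost all $n$, the only primitive groups of degree $n$ are $\Alt(n)$ and $\Sym(n)$. Heath-Brown, Praeger and Shalev~\cite{HPS} extended that theorem to \emph{quasiprimitive} groups, the transitive groups in which every non-trivial normal subgroup is transitive. Their count of the indices of subgroups of simple groups is a precursor of ours. The new difficulty is that a $2$-arc-transitive graph may be a cover of a much smaller one, and the covering group can be arbitrary in size and structure.

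Our argument applies to a larger class. We call $(\Gamma,G)$ a \emph{locally quasiprimitive pair} if $\Gamma$ has valency at least $3$, the group $G\leq\Aut(\Gamma)$ is vertex-transitive, and each stabiliser $G_v$ induces a quasiprimitive group on the neighbourhood $\Gamma(v)$. This includes all arc-transitive graphs of odd prime valency.

\begin{theorem}\label{qp}
The following hold.
\begin{enumerate}
\item There is a set $\cE$ with $|\cE\cap[1,x]|\leq x^{1/2+o(1)}$ such that, if $(\Gamma,G)$ is a locally quasiprimitive pair, the order of $\Gamma$ is not in $\cE$ and $|G_v|$ is not prime, then $\Gamma$ is standard or is isomorphic to $\cB(2,q,m)$ or $\cM(q,m)$ with $q$ prime.
\item The orders of all non-standard graphs occurring in locally quasiprimitive pairs form a set of density zero.
\end{enumerate}
\end{theorem}

For one valency at a time, part (2) was obtained in~\cite{CVY} subject to a conjectural bound on $|G_v|$. The same tools remove the valency from the theorem of~\cite{CLP} on graphs of order $kp$.

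\begin{theorem}\label{kp}
Let $k$ be a positive integer and let $p$ be a prime that is sufficiently large in terms of $k$. The $2$-arc-transitive graphs of order $kp$ are precisely the graphs of that order among the standard graphs, the graphs $\cB(r,q,m)$, and the point-hyperplane incidence graphs of $\PG(r-1,q)$ with $r\geq3$.
\end{theorem}

Section~\ref{sec:pre} shows that the primes dividing the order of the graph exactly once are severely restricted, and turns this into a counting estimate. Theorem~\ref{qp} is proved in Section~\ref{sec:qp}, Theorem~\ref{main} and Corollary~\ref{cor} in Section~\ref{sec:main}, and Theorem~\ref{kp} in Section~\ref{sec:kp}. We depend on the Classification of the Finite Simple Groups through estimates for their orders and minimal degrees and, for Theorem~\ref{kp}, through~\cite{LS}. We use neither bounds on vertex-stabilisers nor the list of $2$-transitive groups.

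\section{Preliminaries}\label{sec:pre}

We write $\C_q$ for the cyclic group of order $q$, and $\pi(a)$ for the set of primes dividing an integer $a$ or the order of a group $a$. By Sylow's Theorem,
\begin{equation}\label{square}
|X|\geq p^2\quad\text{if $X$ is non-cyclic and characteristically simple, and $p\in\pi(X)$.}
\end{equation}

Let $\cW$ be the set of all products of orders of non-cyclic characteristically simple groups, including the empty product $1$. Given a list of chief factors of a group, let $c$ be the product of the primes $p$ for which exactly one member of the list has order $p$. The product of the orders of all members is then $wc$ with $w\in\cW$, because $p^i=|\C_p^i|\in\cW$ for $i\geq2$. Moreover, $w/|X|\in\cW$ for each non-cyclic member $X$. We call $wc$ the \emph{decomposition} of the list.

From now on, $(\Gamma,G)$ is a locally quasiprimitive pair of order $n$ and valency $d$, and $v$ is a vertex.

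\subsection{Normal subgroups and a key lemma}

The first lemma is well known; compare~\cite{Praeger} and~\cite[Section~2]{CLP}.

\begin{lemma}\label{basic}
Let $u$ be a neighbour of $v$.
\begin{enumerate}
\item If $K$ is normal in $G$ and $K_v\neq1$, then $K_v$ is transitive on $\Gamma(v)$ and $|K:\langle K_u,K_v\rangle|\leq2$. Either $K$ is transitive, or it has two orbits and these form a bipartition.
\item If $G_v$ is abelian, then $|G_v|=d$ is prime.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K_v$ fixed $\Gamma(v)$ pointwise, then the same would hold at every vertex and connectivity would give $K_v=1$. So $K_v$ is transitive on $\Gamma(v)$, and likewise $K_u$ on $\Gamma(u)$. Hence $\langle K_u,K_v\rangle$ is edge-transitive. It is therefore vertex-transitive, or has two orbits of length $n/2$ forming a bipartition. As it contains $K_v$, this gives (1).

An abelian quasiprimitive group is regular of prime degree. In (2), an element of $G$ fixing an arc thus fixes all neighbours of its ends, and so is trivial.
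\end{proof}

The next lemma develops the centraliser argument of~\cite[Section~3]{CLP} and \cite[Lemma~2.1]{MSV}. There, a bound on $|G_v|$ provides a normal Sylow subgroup. We use transfer instead, and no such bound is needed.

\begin{lemma}\label{key}
Let $p$ be an odd prime with $p^2\nmid n$, and let $A/B$ be a chief factor of $G$ of order $p$ with $A_v\leq B$. Then either $G_v$ has a composition factor of order $p$, or $|G_v|=d$ is a prime dividing $p-1$.
\end{lemma}
\begin{proof}
Let $Y$ be the centraliser of $A/B$ in $G$, so that $A\leq Y$ and $G/Y$ is cyclic of order dividing $p-1$. If $Y_v=1$, then Lemma~\ref{basic}(2) gives the second alternative. Suppose that $Y_v\neq1$.

Since $A_v\leq B$, we have $Y_vA/B=(Y_vB/B)\times(A/B)$, and $p$ divides the orbit length $|v^A|$. Hence $i=|Y:Y_vA|=|v^Y|/|v^A|$ is coprime to $p$. Transfer the projection $Y_vA/B\to A/B$ to a homomorphism $Y/B\to A/B$. On the central subgroup $A/B$, this homomorphism is the $i$th power map, so it is non-trivial. Thus $Y$ maps onto $\C_p$. Let $u\in\Gamma(v)$. As $p$ is odd, Lemma~\ref{basic}(1) shows that $Y_u$ or $Y_v$ maps onto $\C_p$. These two groups are conjugate in $G$, and $Y_v$ is normal in $G_v$.
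\end{proof}

\subsection{The normal quotient}\label{sec:quot}

Following Praeger~\cite{Praeger}, we choose a normal subgroup $N$ of $G$ that is maximal subject to having at least three orbits. By Lemma~\ref{basic}, $N$ is semiregular. By maximality, $\bG=G/N$ acts faithfully on the set $\Omega$ of $N$-orbits. If $N\leq K\leq G$, then $K_v$ maps isomorphically onto the stabiliser of $v^N$ in $K/N$.

Let $\bM=M/N$ be a minimal normal subgroup of $\bG$, say $\bM\cong T^\ell$ with $T$ simple. It has at most two orbits on $\Omega$. We denote their length by $\nu$, so that $|\Omega|\in\{\nu,2\nu\}$. Fix a chief series of $G$ through $N$, and let $|N|=wc$ be the decomposition of the list of its factors below $N$. Then
$$n=|\Omega|\,wc.$$
Finally, let $\rho$ be the set of orders of the abelian composition factors of $G_v$.

We say that $\bM$ is \emph{split} if it is the direct product of two simple groups and has two orbits, each fixed pointwise by one of the factors.

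\begin{lemma}\label{quotient}
The following hold.
\begin{enumerate}
\item $|\bG|$ divides $2\nu^2|\Aut(\bM)|$.
\item If $T=\C_q$, then $\nu=q^j$ for some $j$, and $\ell\leq2j$.
\item If $T$ is non-abelian, then $\ell\leq4\log_2\nu$, and $T$ has proper subgroups $H_1,\dots,H_a$ such that $\nu=\prod_i|T:H_i|$ and every abelian composition factor of $M_v$ occurs in some $H_i$. If $a=1$ and $\nu<|T|$, then $\bM$ is simple or split.
\item If $|G_v|$ is not prime, then $\pi(c)\subseteq\pi(2\nu w)\cup\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The centraliser of $\bM$ in $\bG$ has a subgroup of index at most $2$ that preserves each $\bM$-orbit and induces a semiregular group on it. This gives (1). An abelian group induces a regular group on each orbit, which gives (2). A prime in $\pi(c)\setminus\pi(2\nu w)$ is odd and divides $n$ exactly once, so (4) follows from Lemma~\ref{key}.

For (3), let $\Delta$ be the $\bM$-orbit of $v^N$ and let $J$ be the stabiliser of $v^N$ in $\bM$. Number the simple factors $T_1,\dots,T_\ell$ so that $T_1\cdots T_a$ is transitive on $\Delta$ and no factor can be omitted. Put $M_i=T_1\cdots T_i$, and let $H_i$ be the image of $J\cap M_i$ in $M_i/M_{i-1}\cong T$. Then $|T:H_i|$ is the ratio of the orbit lengths of $M_i$ and $M_{i-1}$ on $\Delta$. It exceeds $1$ exactly when $i\leq a$. Since $H_1,\dots,H_\ell$ are the factors of a normal series of $J\cong M_v$, the assertions about the $H_i$ follow.

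Suppose that $b$ of the factors act non-trivially on $\Delta$. The product of the $b-a$ of these outside $M_a$ centralises a transitive group, so it is semiregular on $\Delta$. Hence $|T|^{b-a}\leq\nu$, while $2^a\leq\nu$. As $\ell\leq2b$, the bound on $\ell$ follows. If $a=1$ and $\nu<|T|$, then $b=1$, and $\bM$ is simple or split.
\end{proof}

\begin{lemma}\label{primecase}
Suppose that $T=\C_q$ and $\nu=q$, where $q\nmid 2|N|$, and that $|G_v|$ is not prime. Then $\bM$ lies in a split normal subgroup $\C_q^2$ of $\bG$ with the same orbits as $\bM$.
\end{lemma}
\begin{proof}
This is clear if $\ell=2$. If $\ell=1$, then $M_v=1$, and Lemma~\ref{key} applied to $M/N$ shows that $q$ divides $|G_v|$. Thus $q^2$ divides $|\bG|$. The elements of $\bG$ that centralise $\bM$ and preserve its orbits form a normal subgroup of index dividing $2(q-1)$. This subgroup induces $\C_q$ on each orbit, and so is as required.
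\end{proof}

\subsection{Recognising the graphs}

\begin{proposition}\label{recog}
Let $D$ be a normal subgroup of $G$ with $D_v\neq1$.
\begin{enumerate}
\item If $D$ is unfaithful on one of its orbits, then $\Gamma$ is complete bipartite.
\item If $D$ is a perfect central extension of $\Alt(h)$ with $h\geq8$, and $D_v\cong\Alt(h-1)$, then $\Gamma$ is standard.
\item Suppose that $D$ is a quotient of $\SL(r,q)$ and that, for every vertex, its stabiliser in $\SL(r,q)$ lies between the stabilisers of $e$ and $\langle e\rangle$ for some non-zero vector or linear form $e$. If $r=2$, then $\Gamma$ is isomorphic to some $\cB(2,q,m)$ or $\cM(q,m)$. If $r\geq3$ and $\Gamma$ is $2$-arc-transitive, then $\Gamma$ is one of the graphs in Theorem~\ref{kp}.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{basic}, $D$ is transitive or its orbits form a bipartition. Also, $\Gamma(v)$ is a $D_v$-orbit of length greater than $1$.

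(1) Let $\Delta$ and $\Delta'$ be the orbits, and let $K\neq1$ be the kernel on $\Delta$. Being normal in $D$, the group $K$ fixes no vertex of $\Delta'$. For each $u\in\Delta$ it is normal in $G_u$, and hence transitive on $\Gamma(u)$. These neighbourhoods are therefore equal or disjoint, and connectivity forces them all to be $\Delta'$.

(2) The Schur multiplier of $\Alt(h)$ has order $2$, and the double cover does not split over $\Alt(h-1)$. So $D\cong\Alt(h)$ acts naturally on each orbit, and $\Gamma$ is $K_h$ or $K_{h,h}$ minus a perfect matching.

(3) Each orbit can be identified with the non-zero vectors, or the non-zero forms, modulo a subgroup $S$ of $\FF_q^\times$. The orbits have equal length, so $S$ is the same for both. We may assume that $v=eS$ for a vector $e$.

If $r=2$, we identify forms with vectors by means of the determinant. The non-trivial $D_v$-orbits are the sets $\{e'S:\det(e,e')\in\alpha S\}$ with $\alpha\neq0$. If $D$ has two orbits, then rescaling the second gives $\cB(2,q,m)$. If $D$ is transitive, then $-1\in S$ because adjacency is symmetric, and a change of basis gives $\cM(q,m)$.

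If $r\geq3$, then $\Gamma(v)$ consists of the classes of all vectors outside $\langle e\rangle$, or of all forms vanishing on $e$, or of all forms $f$ with $f(e)\in\alpha S$ for some $\alpha\neq0$. The last case gives $\cB(r,q,m)$. In the first two cases, the classes of all non-zero multiples of $e$ have the same neighbours. If two distinct vertices of a $2$-arc-transitive graph have the same neighbours, then so do the ends of every path of length two, and the graph is complete bipartite. Otherwise $S=\FF_q^\times$, and $\Gamma$ is standard or is the point-hyperplane incidence graph.
\end{proof}

\subsection{Counting orders}

With finitely many exceptions, a non-abelian simple group $T$ is alternating or of Lie type. There are boundedly many groups of Lie type with given untwisted rank $r$ and field size $q$, and those with $r=1$ are the groups $\PSL(2,q)$. Let $\mu(T)$ be the least index of a proper subgroup. The order formulae and the minimal degrees in~\cite[Table~4]{GMPS} give, with absolute implied constants,
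\begin{equation}\label{lie}
\mu(T)\gg q^r,\qquad |T|\gg q^{r+2},\qquad \log|\Aut(T)|\ll r^2\log q.
\end{equation}
Put $\mu^*(T)=q^2/4$ if $T=\PSL(2,q)$ with $q$ prime, and $\mu^*(T)=\mu(T)$ for the other groups of Lie type. By~\eqref{lie}, the sum of $\mu^*(T)^{-\tau}$ over these groups converges for $\tau>1/2$. Similarly, the sum of $|X|^{-\tau}$ over the non-abelian characteristically simple groups converges for $\tau>1/3$. Including the groups $\C_p^i$ with $i\geq2$ and taking an Euler product, we obtain
\begin{equation}\label{W}
\sum_{w\in\cW}w^{-\tau}<\infty\qquad(\tau>1/2).
\end{equation}

For $0<\tau<1$ and any set $\Pi$ of primes, we also have
\begin{equation}\label{rankin}
\sum_{\pi(t)\subseteq\Pi}t^{-\tau}=\prod_{p\in\Pi}(1-p^{-\tau})^{-1}\leq\exp\bigl(O_\tau(|\Pi|^{1-\tau})\bigr).
\end{equation}
For fixed $\tau$, this is $x^{o(1)}$ if $|\Pi|=O(\log x)$, or if $|\Pi|=O((\log x)^2)$ and $\tau>1/2$.

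Let $x$ be large and let $\lambda=\log_2x$. A prime is \emph{small} if it is at most $\lambda^2$. For a positive integer $a$, let $\pi^*(a)$ be the set of primes dividing $\prod_{q\in\pi(a)}q(q^2-1)$, so that $|\pi^*(a)|\leq3\log_2a$. Let $\cL$ be the following list of pairs $(s,\Pi)$.
\begin{enumerate}
\item[(L1)] The pair $(1,\emptyset)$.
\item[(L2)] $\bigl(|X|,\pi^*(|\Aut(X\times X)|)\bigr)$, for each non-cyclic characteristically simple group $X$ with $|X|\leq x$.
\item[(L3)] $\bigl(s,\pi(\Aut(T))\bigr)$, for each $T$ of Lie type and each $s$ with $\mu^*(T)\leq s\leq x$ and $\pi(s)\subseteq\pi(T)$.
\item[(L4)] $\bigl(s,\pi(h(h-1)\cdots(h-\lfloor\lambda\rfloor))\bigr)$, for $\lambda^2<h\leq x$, where $s=h^2$ or $s=\binom hj$ with $2\leq j\leq\lambda$.
\end{enumerate}
In all cases $|\Pi|=O(\lambda^2)$. For (L2), this follows from the bound $|\Aut(Y)|\leq|Y|^{\log_2|Y|}$, valid for every group $Y$. For (L3), it follows from~\eqref{lie}, which gives $q^r\ll x$ and $|\Pi|=O(r\lambda)$.

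We say that an integer is \emph{captured} if it equals $swt$, where $(s,\Pi)\in\cL$, $w\in\cW$, and every prime divisor of $t$ is small or lies in $\Pi\cup\pi^*(w)$. The following estimate uses Rankin's trick. A related use of Dirichlet series, for the orders of quotients of a fixed group, appears in~\cite{Larsen}.

\begin{proposition}\label{count}
At most $x^{1/2+o(1)}$ positive integers up to $x$ are captured.
\end{proposition}
\begin{proof}
Fix $\sigma$ with $1/2<\sigma<1$. We first show that $\sum_{(s,\Pi)\in\cL}s^{-\sigma}\leq x^{o(1)}$. The contribution of (L1) and (L2) is $O(1)$, and that of (L4) is $O(\lambda)$.

For (L3), write $\sigma=\tau+\eta$ with $\tau>1/2$ and $\eta>0$, and fix $r_0>2/\eta$. If $T$ has rank at most $r_0$, then $|\pi(T)|=O(\lambda)$, and by~\eqref{rankin} the contribution of $T$ is at most
$$\mu^*(T)^{-\tau}\sum_{\pi(s)\subseteq\pi(T)}s^{-\eta}\leq\mu^*(T)^{-\tau}x^{o(1)}.$$
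If the rank exceeds $r_0$, then exchanging $\tau$ and $\eta$ gives the bound $\mu^*(T)^{-\eta}x^{o(1)}$. Both bounds are uniform in $T$. The first can be summed because $\tau>1/2$, and the second because $\sum_{r>r_0}\sum_{q\geq2}q^{-r\eta}$ converges.

Given $(s,\Pi)$ and $w\leq x$, only $O(\lambda^2)$ primes are available for $t$. By~\eqref{W} and~\eqref{rankin}, the number of captured integers up to $x$ is at most
$$\sum_{(s,\Pi)}\ \sum_{w\leq x}\ \sum_t\Bigl(\frac{x}{swt}\Bigr)^{\sigma}\leq x^{\sigma+o(1)}.$$
Since $\sigma>1/2$ was arbitrary, the result follows.
\end{proof}

\begin{lemma}\label{primes}
The number of integers up to $x$ of the form $2m(q+1)$, with $q$ prime, $m\geq2$ and $m\mid q-1$, is asymptotic to $\kappa x/\log x$.
\end{lemma}
\begin{proof}
By the Prime Number Theorem for arithmetic progressions, each fixed $m$ contributes $(1+o(1))x/(2m\varphi(m)\log x)$ integers. Suppose that an integer arises from both $m$ and $m'\neq m$, and write it as $2Lt$ with $L=\mathrm{lcm}(m,m')$. Then $(L/m)t-1$ and $(L/m')t-1$ are both prime. By Brun's sieve~\cite[Chapter~2]{HR}, there are $O_{m,m'}(x/(\log x)^2)$ such integers.

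It remains to bound the contribution of $m>m_0$. By the Brun--Titchmarsh inequality, each $m\leq x^{1/4}$ contributes $O(x/(m\varphi(m)\log x))$, uniformly in $m$. Each $m>x^{1/4}$ contributes at most $x/m^2$, for a total of $O(x^{3/4})$. Now let $m_0\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{qp}}\label{sec:qp}

\subsection{Stabilisers of composite order}

Let $x$ be large. Suppose that $|G_v|$ is not prime, and that $n\leq x$ is not captured. By Proposition~\ref{count}, part (1) will follow once we show that $\Gamma$ is one of the graphs listed there.

We use the notation of Section~\ref{sec:quot}. Since $n=|\Omega|wc$, Lemma~\ref{quotient}(4) yields:
\begin{itemize}
\item[$(*)$] There is no $(s,\Pi)\in\cL$ such that $s$ divides $\nu c$ and every prime in $\pi(\nu)\cup\rho$ is small or lies in $\Pi\cup\pi^*(w)$.
\end{itemize}
Note that $\pi(\nu)\cup\rho\subseteq\pi(\bG)$.

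\begin{lemma}\label{three}
After possibly enlarging $M$ as in Lemma~\ref{primecase}, the group $\bM$ is simple or split, and one of the following holds:
\begin{enumerate}
\item[(a)] $T=\Alt(h)$ and $\nu=h>\lambda^2$;
\item[(b)] $T=\PSL(2,q)$ with $q$ prime, and the point-stabilisers in the group induced by $\bM$ on an orbit lie in Borel subgroups and have order divisible by $q$;
\item[(c)] $\bM=\C_q^2$ and $\nu=q$.
\end{enumerate}
In {\rm(b)} and {\rm(c)}, the prime $q$ is not small, $q\nmid|N|$ and $\pi(\bG)\subseteq\pi^*(q)$.
\end{lemma}
\begin{proof}
Suppose first that $T=\C_q$ and $\nu=q^j$. By Lemma~\ref{quotient}, $\pi(\bG)\subseteq\pi(\GL(2j,q))$. If $j\geq2$, then (L2) with $X=\C_q^j$ contradicts $(*)$. Hence $\nu=q$ and $\pi(\bG)\subseteq\pi^*(q)$. By (L1), $q$ is not small and does not divide $w$. By (L2) with $X=\C_q^2$, it does not divide $c$. Lemma~\ref{primecase} now gives (c).

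Suppose that $T$ is non-abelian. By Lemma~\ref{quotient}, $\ell\leq4\lambda$, and every prime in $\pi(\bG)$ is small or divides $|\Aut(T)|$. By (L1), some prime dividing $|\Aut(T)|$ is not small. As $x$ is large, $T$ is of Lie type or is $\Alt(h)$ with $h>\lambda^2$. Let $H_1,\dots,H_a$ be as in Lemma~\ref{quotient}(3).

If $T$ is of Lie type, then (L3) with $s=\nu$ shows that $\nu<\mu^*(T)$. Since $\nu\geq\mu(T)$, we have $T=\PSL(2,q)$ for a prime $q$, which is not small, and $\nu<q^2/4$. As $\mu(T)=q+1$, it follows that $a=1$, that $\bM$ is simple or split, and that $|H_1|>q+1$. By Dickson's Theorem~\cite[II.8.27]{Huppert}, a proper subgroup of order greater than $\max\{q+1,60\}$ lies in a Borel subgroup and has order divisible by $q$. We have $\pi(\bG)\subseteq\pi^*(q)$, so $q\nmid w$ by (L1). Finally, $q\nmid c$ by (L3) with $s=\nu q$. This gives (b).

Let $T=\Alt(h)$, and note that $h\leq\nu\leq x$. By~\cite[Theorem~5.2A]{DM}, if $h\geq10$ and $j\leq h/2$, then a subgroup of index less than $\binom hj$ either has index $\frac12\binom h{h/2}$, or lies between the pointwise and setwise stabilisers of a set of fewer than $j$ points. Take $j=\lfloor\lambda\rfloor+1$. Since $|T:H_i|\leq x$, each $H_i$ lies between the pointwise and setwise stabilisers of a set of size $j_i$, where $1\leq j_i\leq\lambda$.

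Thus $|T:H_i|$ is a multiple of $\binom h{j_i}$ and a divisor of $h(h-1)\cdots(h-j_i+1)$, and the abelian composition factors of $H_i$ have small order. Moreover, $G_v/M_v$ embeds in $\bG/\bM$, whose order divides $2^{\ell+1}\nu^2\ell!$. So every prime in $\rho$ is small or divides $\nu$. If $a\geq2$ or some $j_i\geq2$, then (L4) contradicts $(*)$. Hence $\nu=h$, and (a) holds.
\end{proof}

We now define a simple subgroup $R$ of $M_v$. If $\bM$ is split, then $R$ corresponds to the direct factor that fixes $v^N$. If $\bM=\Alt(h)$, then $R=M_v\cong\Alt(h-1)$. If $\bM=\PSL(2,q)$, then $R$ is the unique subgroup of order $q$ in $M_v$. Thus $R$ is perfect or has order $q$.

\begin{lemma}\label{central}
The group $R$ centralises $N$.
\end{lemma}
\begin{proof}
Automorphisms of $N$ acting trivially on the factors of a normal series form a nilpotent group whose prime divisors lie in $\pi(N)$; see~\cite[Chapter~4]{Isaacs}. Since $R$ is perfect or has order coprime to $|N|$, it suffices to show that $R$ centralises each factor $X$ of our chief series below $N$.

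Suppose that $X$ is non-cyclic and is not centralised by $R$. Then $|R|$ divides $|\Aut(X)|$, which is at most $2^{\lambda^2}$. In case (a) this is impossible, because $|R|\geq(h-1)!/2>2^h$. In cases (b) and (c), we find that $q$ divides $|\Aut(X)|$. So the set $\Pi$ attached to $X$ in (L2) contains $\pi(\bG)$, and it also contains $\pi(X)$. By Lemma~\ref{quotient}(4), the factorisation
$$n=|X|\cdot(w/|X|)\cdot|\Omega|c$$
shows that $n$ is captured, a contradiction.

Suppose that $X$ is cyclic, and let $Y$ be its centraliser in $G$. Then $G/Y$ is cyclic, so $R\leq Y$ if $R$ is perfect. Assume that $|R|=q$. Then $R$ is normal in $G_v$. Moreover $q^2\nmid|G_v|$: in case (b), $|\bG|$ divides $2\nu^2|\PGL(2,q)|$ and $q\nmid\nu$, while in case (c), $\bG$ is a transitive subgroup of $\Sym(2q)$. Thus $R$ is the only Sylow $q$-subgroup of $G_v$.

If $R$ fixed $\Gamma(v)$ pointwise, then adjacent stabilisers would share their Sylow $q$-subgroup, and $R$ would fix every vertex. Hence $R$ is transitive on $\Gamma(v)$, and $d=q$. By Lemma~\ref{basic}(2), $Y_v\neq1$. So $Y_v$ is transitive on $\Gamma(v)$, its order is divisible by $q$, and $R\leq Y$.
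\end{proof}

Let $D$ be the normal closure of $R$ in $G$, and let $Z=D\cap N$. By Lemma~\ref{central}, $Z$ is central in $D$. We have $DN=M$, by the minimality of $\bM$ in cases (a) and (b), and because $\bG$ interchanges the two factors in case (c). So $D/Z\cong\bM$.

If $\bM$ is split, then $RZ=R\times Z$ is normal in $D$. As $R$ is the derived subgroup or the Sylow $q$-subgroup of $RZ$, it is also normal in $D$. It therefore fixes $v^D$ pointwise, and Proposition~\ref{recog}(1) applies.

If $\bM$ is simple, then $D/D'$ is a quotient of $Z$ generated by homomorphic images of $R$. Hence $D$ is perfect. In case (a), $D_v=R$ and Proposition~\ref{recog}(2) applies. In case (b), $D$ is a quotient of $\SL(2,q)$. The stabiliser of each vertex in $\SL(2,q)$ lies in a Borel subgroup and has order divisible by $q$, so Proposition~\ref{recog}(3) applies. This proves part (1).

\subsection{Stabilisers of prime order}

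By part (1) and Lemma~\ref{primes}, it is enough to prove part (2) for pairs in which $|G_v|=d$ is an odd prime.

For an odd prime $d$, let $\cR_d$ be the set of positive integers whose prime divisors are all congruent to $0$ or $1$ modulo $d$. Each $\cR_d$ has density zero, since the reciprocals of the primes congruent to $-1$ modulo $d$ have divergent sum. For $d>y$, no member of $\cR_d$ has a prime divisor up to $y$. Hence $\cR=\bigcup_d\cR_d$ has upper density at most $\prod_{p\leq y}(1-1/p)$ for every $y$, and so has density zero.

In a chief series of $G$, exactly one factor $X=A/B$ satisfies $A_v\neq B_v$. Let $wc$ now be the decomposition of the list of all other factors, so that $n=(|X|/d)wc$. If $X$ is abelian, then $|X|/d$ is a power of $d$, and we put $z=1$. Otherwise we put $z=|X|/d$, and $z\geq|X|^{1/2}$ by~\eqref{square}. By Lemma~\ref{key}, every prime in $\pi(c)\setminus\pi(2dwz)$ is congruent to $1$ modulo $d$. Therefore
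$$n\in wzc_0\cR\quad\text{for some divisor $c_0$ of $2wz$}.$$

The number of choices for $c_0$ is $O((wz)^{0.1})$. So the sum of the reciprocals of all possible multipliers $wzc_0$ is at most a constant times
$$\sum_{w\in\cW}w^{-0.9}\Bigl(1+\sum_X|X|^{-0.45}\log_2|X|\Bigr),$$
where $X$ runs over the non-abelian characteristically simple groups. This is finite, as $0.45>1/3$. Finitely many of the sets $wzc_0\cR$ have a union of density zero, and the union of the others has upper density at most the tail of a convergent series. This proves part (2). \hfill\qed

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\label{sec:main}

Let $\cE$ be as in Theorem~\ref{qp}(1), enlarged to contain $1,\dots,6$. Let $\Gamma$ be $2$-arc-transitive of order $n\notin\cE$, and not a cycle. With $G=\Aut(\Gamma)$, the group $G_v$ is $2$-transitive on $\Gamma(v)$. So $(\Gamma,G)$ is locally quasiprimitive, and $|G_v|$ is divisible by $d(d-1)$ and is not prime. Thus Theorem~\ref{qp}(1) applies. In $\cM(q,m)$, the classes of $(1,0)$, $(0,1)$ and $(1,1)$ form a triangle, and a $2$-arc-transitive graph containing a triangle is complete. Hence $\Gamma$ is one of the graphs listed.

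Conversely, $\cB(r,q,m)$ is connected, since the classes of any two independent vectors have a common neighbour. The group $\GL(r,q)$ acts transitively on each part, and transposition interchanges the parts. The neighbours of $eS$ correspond to the forms $f$ with $f(e)=1$, and the stabiliser of $e$ induces $\AGL(r-1,q)$ on them. So $\cB(r,q,m)$ is $2$-arc-transitive.

For $t\geq3$, take the quotient of the hexagonal tiling of the plane by $t$ times its translation lattice. This is a cubic $2$-arc-transitive graph of order $2t^2$, whereas the cubic graphs in our list have order at most $16$. Any admissible set $\cE$ therefore contains all these orders, and the exponent $1/2$ is best possible.

For $m\geq2$, the order and valency of $\cB(2,q,m)$ show that it is not standard. Corollary~\ref{cor} now follows from Lemma~\ref{primes}. \hfill\qed

\section{Proof of Theorem~\ref{kp}}\label{sec:kp}

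Liebeck and Saxl~\cite{LS} listed the primitive groups of degree $kp$ with $k<p$. We use the following consequence of their list. If $p$ is large in terms of $k$, and a non-abelian simple group $T$ has a maximal subgroup $H$ of index $k'p$ with $k'\leq k$, then either $T=\Alt(h)$ and $H=\Alt(h-1)$, or $T=\PSL(r,q)$ and $H$ is the stabiliser of a point or hyperplane.

The graphs in the statement are $2$-arc-transitive, by Section~\ref{sec:main} and the $2$-transitivity of a point-stabiliser on the hyperplanes through that point. Conversely, let $\Gamma$ be $2$-arc-transitive of order $n=kp<p^2$ and valency at least $3$, and let $G=\Aut(\Gamma)$. We use the notation of Section~\ref{sec:quot}.

If $p$ divides $|N|$, then $N$ contains a chief factor of order $p$, by~\eqref{square}. But then $|\Omega|\leq k<p$ and $p\nmid|G_v|$, contrary to Lemma~\ref{key}. So $|N|\leq k$ and $p$ divides $\nu$. If $T$ is abelian, then $\nu=p$, and we enlarge $M$ as in Lemma~\ref{primecase}. Otherwise $\mu(T)\geq p$ and $|T|>n$, so Lemma~\ref{quotient}(3) applies with $a=1$. In either case, $\bM$ is simple or split and $|\bM|>n$.

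Let $D$ be generated by the $p$-elements of $M$. Then $D$ is normal in $G$, $DN=M$ and $D_v\neq1$. Since $|N|<p$, the group $D$ centralises $N$. If $\bM$ is split, then some non-trivial $p$-element of $D$ fixes every $N$-orbit within one $M$-orbit. These $N$-orbits have length less than $p$, so they are fixed pointwise, and Proposition~\ref{recog}(1) applies.

Suppose that $\bM=T$. As $D$ is generated by $p$-elements, it is a perfect central extension of $T$. For a vertex $u$, choose a maximal subgroup $H$ of $T$ containing the image of $D_u$. Its index divides $kp$ and is at least $p$, so it equals $k'p$ with $k'\leq k$. Hence $(T,H)$ is one of the pairs above, and $D_u$ has index at most $k$ in the preimage of $H$.

If $T=\Alt(h)$, then $D_u$ is isomorphic to a subgroup of index at most $k$ in $\Alt(h-1)$. Since $h\geq p$, we have $D_u\cong\Alt(h-1)$, and Proposition~\ref{recog}(2) applies.

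If $T=\PSL(r,q)$, then $D$ is a quotient of $\SL(r,q)$, as $|T|$ is large. Let $P$ be the preimage of $H$ in $\SL(r,q)$. It is the stabiliser of $\langle e\rangle$ for some vector or form $e$; let $K$ be the stabiliser of $e$. The stabiliser of $u$ contains a normal subgroup of $P$ of index at most $k!$. Such a subgroup contains $K$ when $p$ is large. Indeed, for $r=2$ the group $K$ is minimal normal in $P$ and has order $q$, and for $r\geq3$ its only simple quotient is $\PSL(r-1,q)$. So Proposition~\ref{recog}(3) applies. As before, $\cM(q,m)$ can occur only if it is complete. \hfill\qed

\begin{remark}
We have not classified the graphs whose orders lie in $\cE$, and a comparable list cannot be expected for them. By~\cite{PSV}, the number of cubic $2$-arc-transitive graphs of order at most $x$ is $x^{\Theta(\log x)}$. Theorem~\ref{main} shows that all but finitely many of these have one of only $x^{1/2+o(1)}$ orders. The hypothesis on $|G_v|$ in Theorem~\ref{qp}(1) is also necessary, since there is a cubic arc-transitive graph of order $2p$ for every prime $p\equiv1\pmod3$; see~\cite{ChengOxley}.
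\end{remark}

\begin{thebibliography}{99}

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{CNT} P.~J. Cameron, P.~M. Neumann and D.~N. Teague, On the degrees of primitive permutation groups, \emph{Math. Z.} 180 (1982), 141--149.

\bibitem{ChengOxley} Y. Cheng and J. Oxley, On weakly symmetric graphs of order twice a prime, \emph{J. Combin. Theory Ser. B} 42 (1987), 196--211.

\bibitem{CLP} M.~D.~E. Conder, C.~H. Li and P. Poto\v{c}nik, On the orders of arc-transitive graphs, \emph{J. Algebra} 421 (2015), 167--186.

\bibitem{CVY} M. Conder, G. Verret and D. Young, Density of quotient orders in groups and applications to locally-transitive graphs, arXiv:2410.17828.

\bibitem{DM} J.~D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{DMM} S. Du, A. Malni\v{c} and D. Maru\v{s}i\v{c}, Classification of $2$-arc-transitive dihedrants, \emph{J. Combin. Theory Ser. B} 98 (2008), 1349--1372.

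\bibitem{GMPS} S. Guest, J. Morris, C.~E. Praeger and P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, \emph{Trans. Amer. Math. Soc.} 367 (2015), 7665--7694.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HPS} D.~R. Heath-Brown, C.~E. Praeger and A. Shalev, Permutation groups, simple groups, and sieve methods, \emph{Israel J. Math.} 148 (2005), 347--375.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isaacs} I.~M. Isaacs, \emph{Finite Group Theory}, American Mathematical Society, 2008.

\bibitem{Jin} W. Jin, Two-arc-transitive bicirculants, arXiv:2211.14520.

\bibitem{Larsen} M. Larsen, How often is $84(g-1)$ achieved?, \emph{Israel J. Math.} 126 (2001), 1--16.

\bibitem{LS} M.~W. Liebeck and J. Saxl, Primitive permutation groups containing an element of large prime order, \emph{J. London Math. Soc.} (2) 31 (1985), 237--249.

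\bibitem{MSV} L. Morgan, E. Swartz and G. Verret, On $2$-arc-transitive graphs of order $kp^n$, arXiv:1412.7669.

\bibitem{PSV} P. Poto\v{c}nik, P. Spiga and G. Verret, Asymptotic enumeration of vertex-transitive graphs of fixed valency, \emph{J. Combin. Theory Ser. B} 122 (2017), 221--240.

\bibitem{Praeger} C.~E. Praeger, An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to $2$-arc transitive graphs, \emph{J. London Math. Soc.} (2) 47 (1993), 227--239.

\end{thebibliography}

\end{document}
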